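\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{que}[theo]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\al}[1]{\mathbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
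\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[O-minimal groups and algebraic Lie algebras]{O-minimal groups, algebraic Lie algebras, and elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the groups definable in an o-minimal expansion of a real closed field that have the first order theory of an algebraic group, up to finite index. A definable group is elementarily equivalent to a semialgebraic group if and only if its Lie algebra is algebraic. It is elementarily equivalent to a finite index subgroup of a linear algebraic group over a real closed field if and only if, in addition, its Levi subgroups are linear. The main step is that, over an uncountable field, every definable group is abstractly isomorphic to one defined from the field operations together with power functions or an exponential.
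\end{abstract}

\maketitle

\section{Introduction}

A group definable in an o-minimal expansion of a real closed field $R$ has a Lie algebra and an adjoint representation over $R$ \cite{PPSI}. In general it has no exponential map, and its multiplication may involve functions that are very far from algebraic. One would like to know how much of this transcendence is visible in the group itself, once the ambient structure is forgotten.

The answer is known for several classes. Peterzil, Pillay and Starchenko showed that definably simple groups are semialgebraic \cite{PPSI}, and that definable \emph{linear} groups need nothing beyond power functions or an exponential \cite{PPSIII}. Hrushovski, Peterzil and Pillay showed that definably compact groups and abelian groups are elementarily equivalent to real algebraic groups, and they analysed central extensions of semisimple groups \cite{HPP}. Conversano \cite{Con} proved that nilpotent definable real Lie groups are linear algebraic. She raised the problem of deciding, in general, which definable groups have the theory of a linear algebraic group of the same dimension, and she asked about a possible criterion.

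In this paper we solve the problem, allowing subgroups of finite index so as to include groups like $\PSL_2(R)$. A Lie algebra over $R$ is \emph{algebraic} if it is isomorphic to the Lie algebra of a linear algebraic group over $R$. Levi subgroups are recalled in Definition \ref{levi}. In Section 5 we prove:

\begin{theo}\label{main}
Let $G$ be a definable group with Lie algebra $\g$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is elementarily equivalent to a semialgebraic group over some real closed field.
\item[(b)] $\g$ is algebraic.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is elementarily equivalent to a finite index subgroup of $\al H(R')$, for some linear algebraic group $\al H$ over a real closed field $R'$.
\item[(b)] $\g$ is algebraic and the Levi subgroups of $G$ are definably linear.
\end{enumerate}
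\end{enumerate}
In both cases the group in \textup{(a)} can be chosen of the same dimension as $G$. If $R$ is uncountable, it can moreover be chosen over $R$ and isomorphic to $G$.
\end{theo}

The question in \cite{Con} is answered in Corollary \ref{question} and Remark \ref{meta}. The sufficiency of (b) comes from a theorem with no assumption on the group, proved in Section 3. It extends the theorem of \cite{PPSIII} from linear groups to all definable groups, up to abstract isomorphism.

\begin{theo}\label{reduct}
Suppose $R$ is uncountable. Every definable group $G$ is isomorphic, as an abstract group, to a group of the same dimension definable in $(R,+,\cdot,\Ad(G))$. Hence it is isomorphic to a group definable in the expansion of the field $R$ by definable power functions or by a definable exponential.
\end{theo}

A definably connected group is linear modulo its center (see \cite{PPSI}, and \cite{Frecon} for arbitrary o-minimal structures). In Section 4 we decide when the group itself is linear. Unlike in Lie groups, the solvable radical is never an obstruction.

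\begin{theo}\label{linear}
For a definable group $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] The abstract group $G$ has a faithful finite-dimensional representation over some field.
\item[(b)] The Levi subgroups of $G$ are definably linear.
\end{enumerate}
If they hold and $R$ is uncountable, then $G$ is isomorphic to a definable subgroup of some $\GL_n(R)$ of the same dimension, which is semialgebraic if $\g$ is algebraic.
\end{theo}

The isomorphisms above are in general not definable: consider a real elliptic curve in the real field. They are obtained by comparing $G$ with a linear group having the same adjoint group. Differentiating products of commutators shows that the two groups share a definable unipotent part. What remains is controlled by a semisimple group and by divisible abelian groups, and the latter can be replaced freely. For the converse in Theorem \ref{main}, we show that an abstract isomorphism with a semialgebraic group produces many rational curves in $\Ad(G)$.

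From now on $\M$ is an o-minimal expansion of the real closed field $R$, and definable means definable in $\M$ with parameters. Elementary equivalence refers to the language of groups. Algebraic groups are linear and are written in boldface.

\section{Commutators and linear models}

For a definable group $G$, we write $G^0$ for its definably connected component, $\Rad(G)$ for the largest definably connected solvable normal subgroup of $G^0$, and $\cN(G)$ for the largest normal definable torsion-free subgroup. The center of $\g=\Lie(G)$ is $\mf z$. Semisimple groups are definably connected by convention. A \emph{definable torus} is an abelian, definably connected, definably compact group. The next two facts will often be used without mention.

\begin{fact}[{\cite[\S2]{PPSI}}]\label{lie}
Let $G$ be a definable group.
\begin{enumerate}
\item If $H,K\le G$ are definable, $H=H^0$ and $\Lie(H)\subseteq\Lie(K)$, then $H\le K$.
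\item For a definable homomorphism $f$ on $G$, we have $\Lie(\ker f)=\ker df$ and $\Lie(f(G))=df(\g)$. The map $f$ is open onto its image, and $df$ determines $f$ on $G^0$.
\item The centralizer of any $X\subseteq G$ is definable, and its Lie algebra is the fixed space of $\Ad(X)$. The kernel of $\Ad$ is $C_G(G^0)$.
\item $\Lie(\Rad(G))$ is the radical of $\g$.
\end{enumerate}
\end{fact}

\begin{fact}\label{structure}
Let $G$ be a definable group.
\begin{enumerate}
\item $G^0$ has no proper subgroup of finite index, definable or not \cite[Lem.~8.1]{HPP}, and $G=FG^0$ for some finite subgroup $F$ \cite{JC}.
\item If $G=G^0$ is abelian, it is divisible and has finite $n$-torsion for every $n\geq 1$ \cite{Str}.
\item If $G=G^0$ is solvable, then $G/\cN(G)$ is a definable torus \cite{Cmax}. Moreover $[G,G]$ is definable, definably connected, and consists of products of boundedly many commutators \cite{BJO}.
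\item If $G$ is semisimple, its elements are products of boundedly many commutators \cite[3.1]{HPP}.
\item If $G$ is a definable torus, its o-minimal fundamental group $\pi_1(G)$ is free abelian of rank $\dim G$, and its torsion subgroup is naturally isomorphic to $\pi_1(G)\otimes\Q/\Z$ \cite{EO}. In particular, no proper definable subgroup contains all the torsion.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{PPSIII}]\label{pps}
A definable subgroup of $\GL_n(R)$ is definable in the expansion of the field $R$ by power functions, or by an exponential, definable in $\M$. If it is semisimple or definably compact, it is semialgebraic.
\end{fact}

A semialgebraic set has the same dimension as its Zariski closure. Thus the semialgebraic subgroups of $\GL_n(R)$ are exactly the finite index subgroups of the groups $\al H(R)$, for $\al H\le\GL_n$ algebraic.

\begin{dfn}\label{levi}
Let $\mf s$ be a Levi subalgebra of $\g$. Then $\ad\mf s$ is the Lie algebra of a semisimple semialgebraic subgroup $\bar S$ of $\Ad(G)$, and $D=\Ad^{-1}(\bar S)^0$ has Lie algebra $\mf z\oplus\mf s$. The group $[D,D]$ is a \emph{Levi subgroup} of $G$ (see \cite{CP}); it need not be definable. We call it \emph{definably linear} if it is definable and definably isomorphic to a semisimple subgroup of some $\GL_n(R)$.
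\end{dfn}

The subgroup that will play the role of a unipotent part is
\[
\cU(G)=[G^0,\Rad(G)].
\]

\begin{rem}\label{abstract}
The subgroups $G^0$, $\Rad(G)$ and $\cU(G)$ depend only on the abstract group $G$. Indeed, $G^0$ is the smallest subgroup of finite index. The definable hull of a solvable normal subgroup is solvable and normal, so the largest solvable normal subgroup of $G^0$ is the pre-image of the finite center of $G^0/\Rad(G)$. Its smallest subgroup of finite index is $\Rad(G)$.
\end{rem}

\begin{lem}\label{U}
The group $\cU(G)$ is definable, definably connected and torsion-free. Its elements are products of boundedly many commutators of $G^0$.
\end{lem}

\begin{proof}
Set $Q=\Rad(G)$. For $g\in G^0$, the map $x\mapsto[g,x]$ induces a definable endomorphism of $Q/[Q,Q]$. The images of these endomorphisms are definably connected and generate $\cU(G)/[Q,Q]$. By dimension, finitely many of them suffice. With Fact \ref{structure}(3), this gives everything except torsion-freeness.

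The group $G^0$ acts on the definable torus $Q/\cN(Q)$ and fixes each of its finite $n$-torsion subgroups pointwise. By Fact \ref{structure}(5) the action is trivial, so $\cU(G)\le\cN(Q)$.
\end{proof}

For central extensions of semisimple groups, the following finiteness property appears in \cite{HPP}.

\begin{lem}\label{finite}
Let $P$ be definably connected with Lie algebra $\mf p$, and let $K\le P$ be definable with $\Lie(K)\cap[\mf p,\mf p]=0$. For each $k$, only finitely many elements of $K$ are products of $k$ commutators of $P$.
\end{lem}

\begin{proof}
For a definable $C^1$ path $\gamma$ in $P$, let $\ell(\gamma)$ be the image of $\gamma'\gamma^{-1}$ in $\mf p/[\mf p,\mf p]$. The action of $P$ on this quotient has zero differential, so it is trivial. Hence $\ell(\gamma\delta)=\ell(\gamma)+\ell(\delta)$.

If the statement fails, definable choice and piecewise differentiability give a non-constant path $\gamma=\prod_{i=1}^k[\alpha_i,\beta_i]$ in $K$, with $\alpha_i,\beta_i$ definable and $C^1$. Then $\ell(\gamma)=0$, so $\gamma'\gamma^{-1}\in\Lie(K)\cap[\mf p,\mf p]=0$, a contradiction.
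\end{proof}

For a tuple $y=(y_1,\dots,y_{2k})$ in a group $S$, put $c(y)=\prod_{i=1}^k[y_{2i-1},y_{2i}]$. Given a central extension $P\to S$, let $\tilde c(y)\in P$ be the same product computed with pre-images of the $y_i$. It does not depend on their choice. The next lemma will let us descend to the field, in the spirit of the treatment of finite covers in \cite{BPP}.

\begin{lem}\label{constant}
Let $P\to S$ be a definable central extension, with $P$ definably connected and $S\le\GL_n(R)$ semisimple. Then $\tilde c$ is constant on each semialgebraically connected component of each fiber of $c\colon S^{2k}\to S$.
\end{lem}

\begin{proof}
The Lie algebra of $P$ is the direct sum of its center and a semisimple algebra, so Lemma \ref{finite} applies to the kernel. Therefore $\tilde c$ takes finitely many values on each fiber. It is definable, and it is continuous because $P\to S$ is open. Each component is semialgebraically path connected, hence definably connected in $\M$.
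\end{proof}

We now attach a linear group to $G$. The construction is a variant of the classical semisimple splitting of a Lie algebra.

\begin{prop}\label{model}
Let $G=FG^0$ be definable, with $F$ finite. There is an algebraic group $\al L=\al N\rtimes\al M$ over $R$, with $\al N$ unipotent and $\al M$ a reductive subgroup of $\Aut(\g)$ containing $\Ad(F)$, and there is an algebraic homomorphism $\rho\colon\al L\to\Aut(\g)$ that is the identity on $\al M$, such that
\[
L=\{x\in\al L(R):\rho(x)\in\Ad(G)\}
\]
has the following properties. Here $\mf l=\Lie(L)$ and $\mf m=\Lie(\al M)$.
\begin{enumerate}
\item $\rho(L)=\Ad(G)$, and $V=L\cap\ker\rho$ is a vector subgroup of $\al N(R)$.
\item There is a surjective homomorphism $j\colon\g\to\mf l$ with $d\rho\circ j=\ad$, whose kernel is a complement of $\mf z\cap[\g,\g]$ in $\mf z$.
\item $[\mf m,\mf m]$ is a Levi subalgebra of $\ad\g$.
\end{enumerate}
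\end{prop}

\begin{proof}
Let $\al G$ be the Zariski closure of $\Ad(G)$. By Fact \ref{lie}(1), its Lie algebra $\hat\g$ is the algebraic hull of $\ad\g$. Hence $[\hat\g,\hat\g]\subseteq\ad\g$ \cite[\S7]{Borel}. By \cite{Mostow}, $\al G=\al U\rtimes\al M$ with $\al U$ unipotent and $\al M$ reductive containing $\Ad(F)$. Write $\mf u=\Lie(\al U)$, and let $\mf t$ be the center of $\mf m$. The algebra $[\mf m,\mf m]$ lies in $\ad\g$, where the solvable ideal $\ad\g\cap(\mf u\oplus\mf t)$ complements it. This is (3). The subalgebra $\ad\g+\mf t$ contains $\mf m$, so it is the sum of $\mf m$ and a subalgebra of $\mf u$. It is therefore the Lie algebra of an algebraic subgroup, and $\ad\g+\mf t=\hat\g$.

Choose $\al M$-stable complements $\mf t_1$ of $\mf t\cap\ad\g$ in $\mf t$, and $\mf a$ of $\mf z\cap[\g,\g]$ in $\mf z$. The elements of $\hat\g$ are derivations of $\g$ vanishing on $\mf z$. So we can form
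\[
\mf e=(\g\rtimes\mf t_1)/\mf a,\qquad p\colon\mf e\to\hat\g,\quad p(X,T)=\ad X+T.
\]
The homomorphism $p$ is surjective and $\al M$-equivariant, with central kernel $\mf z/\mf a$.

We claim that if $Y=(X,T)$ satisfies $p(Y)\in\mf m$, then $\ad Y$ equals the action of $p(Y)$ on $\mf e$ derived from that of $\al M$. On $\g/\mf a$ this is clear. On $\mf t_1$ the derived action is zero, so we must check that $T'X=0$ for $T'\in\mf t_1$. Since $\ad X\in\mf m$ commutes with $T'$, we have $T'X\in\mf z$ and so $T'^2X=0$. As $T'$ is semisimple, $T'X=0$.

Let $s\colon\mf m\to\mf e$ be an $\al M$-equivariant linear section of $p$. By the claim, $[s(Y_1),s(Y_2)]=Y_1\cdot s(Y_2)=s([Y_1,Y_2])$, and $\mf e\cong p^{-1}(\mf u)\rtimes\mf m$. Let $\al N$ be the unipotent group of the nilpotent algebra $p^{-1}(\mf u)$, and set $\al L=\al N\rtimes\al M$. Then $\Lie(\al L)=\mf e$, and $p$ is the differential of a homomorphism $\rho\colon\al L\to\al G$ that is the identity on $\al M$. It is surjective on $R$-points, with kernel $\exp(\mf z/\mf a)$. Finally $\mf l=p^{-1}(\ad\g)=\g/\mf a$.
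\end{proof}

\begin{cor}\label{adjoint}
$\g$ is algebraic if and only if $\Ad(G)$ is semialgebraic.
\end{cor}

\begin{proof}
If $\g=\Lie(\al H)$, then $\Ad(G^0)=\Ad(\al H(R)^0)$, as both have Lie algebra $\ad\g$. If $\Ad(G)$ is semialgebraic, so is the linear group $L$. Then $\mf l$ is algebraic, and so is $\g\cong\mf l\oplus\ker j$.
\end{proof}

We compare $G$ and $L$ inside the fiber product
\[
P=\{(g,x)\in G\times L:\Ad(g)=\rho(x)\}.
\]
This is the usual way to compare isoclinic groups, in the sense of P.~Hall. A notion of unipotence related to the next statement is studied in \cite{Frecon}.

\begin{prop}\label{graph}
The group $\cU(P)$ is the graph of a definable isomorphism $\cU(G)\to\cU(L)$. The group $\cU(L)$ is unipotent, Zariski closed in $\al L(R)$, and contains $V$.
\end{prop}

\begin{proof}
The Lie algebra $\mf p$ of $P$ is the sum of the graph of $j$ and the central subalgebra $0\times\Lie(V)$. So $[\mf p,\mf p]$ is the graph of the injective map $j|_{[\g,\g]}$, and it meets both $\g\times0$ and $0\times\mf l$ trivially. By Lemmas \ref{U} and \ref{finite}, $\cU(P)$ meets the kernel of each projection in a finite torsion-free group, that is, trivially. Both projections are surjective, so they map identity components onto identity components and radicals onto radicals. The first statement follows.

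The projection of $\mf l$ to $\mf m$ contains $[\mf m,\mf m]$, so it sends the radical $\mf r$ of $\mf l$ into the center of $\mf m$. Hence $\cU(L)\le\al N(R)$, and $\cU(L)=\exp(\Lie(\cU(L)))$ by Fact \ref{lie}(1). Since $\Rad(L)$ is central in $L^0$ modulo $\cU(L)$,
\[
\Lie(V)=j(\mf z\cap[\g,\g])\subseteq\mf r\cap[\mf l,\mf l]=[\mf l,\mf r]\subseteq\Lie(\cU(L)).
\]
Thus $V\le\cU(L)$.
\end{proof}

\begin{cor}\label{log}
There is a definable bijection $\log\colon\cU(G)\to\Lie(\cU(G))$ that turns the group law into the Campbell--Hausdorff product, and conjugation by $g\in G$ into $\Ad(g)$.
\end{cor}

\begin{proof}
Transport the logarithm of $\cU(L)$ by the isomorphism above and its differential. Conjugation by $g$ and $\Ad(g)$ become definable automorphisms of the same group with the same differential, so they agree.
\end{proof}

\section{Abstract isomorphisms and reducts}

In this section $R$ is uncountable. We fix $G=FG^0$ and keep the notation $\al M,L,\rho,V,P$ from Section 2. Set
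\[
A=Z(G^0)^0,\qquad \bar S=[\al M^0,\al M^0](R)^0,\qquad D=\Ad^{-1}(\bar S)^0,\qquad E=DF.
\]
The group $F$ normalizes $D$, so $E$ is a definable subgroup containing $A$. We have $\Ad(E)\le\al M(R)\cap L$, and $e\mapsto(e,\Ad(e))$ embeds $E$ in $P$. In particular $E$ acts on $L$ by conjugation.

Let $f\colon V\to G$ be the restriction of the inverse of the isomorphism in Proposition \ref{graph}. Its image is definably connected and lies in $\ker\Ad$, hence in $A$. Since $\cU(P)$ is normal in $P$, the map $f$ is $F$-equivariant.

We replace in turn the center, the subgroup $E$ and the radical.

\begin{lem}\label{center}
There are a finite-dimensional $R[F]$-module $V'$, a $\Z[F]$-lattice $\Lambda$, and an $F$-equivariant abstract isomorphism
\[
A\longrightarrow A_1=V\times V'\times(\Lambda\otimes\SO_2(R))
\]
sending $f(v)$ to $(v,0,1)$, with $\dim A_1=\dim A$.
\end{lem}

\begin{proof}
We write abelian groups additively. An exact sequence of divisible $\Z[F]$-modules splits whenever its first or last term is uniquely divisible: split it over $\Z$ and average over $F$. Thus, with $X=A/f(V)$ and $T=X/\cN(X)$, we have equivariantly
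\[
A\cong f(V)\times\cN(X)\times T.
\]
Set $V'=\Lie(\cN(X))$, $\Lambda=\pi_1(T)$ and $T_1=\Lambda\otimes\SO_2(R)$. It remains to prove that $\cN(X)\cong V'$ and $T\cong T_1$ as $\Z[F]$-modules.

For each primitive central idempotent $\varepsilon$ of $\Q[F]$, put $\eta=|F|\varepsilon\in\Z[F]$. The $\varepsilon$-isotypic component of the $\Q[F]$-module $\cN(X)$ is the definably connected group $\eta\cN(X)$, whose Lie algebra is $\eta V'$. So the $\varepsilon$-components of $\cN(X)$ and $V'$ are both zero or both of cardinality $|R|$. As $R$ is uncountable, the multiplicities agree and $\cN(X)\cong V'$.

By Fact \ref{structure}(5), $T$ and $T_1$ have isomorphic torsion submodules, and each is the direct sum of its torsion and a $\Q[F]$-module. By the same fact, $\eta$ kills $T$ if and only if it kills the torsion of $T$. Otherwise $\eta T$ has cardinality $|R|$. The same holds for $T_1$, so the multiplicities agree again.
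\end{proof}

From now on we identify $A$ with $A_1$.

\begin{lem}\label{E}
The group $E$ is abstractly isomorphic to a semialgebraic group $E_1$ of the same dimension, in such a way that the inclusion $A_1\to E_1$ and the map $E_1\to\al M(R)$ induced by $\Ad$ are semialgebraic.
\end{lem}

\begin{proof}
Consider the central extension $\Ad\colon D\to\bar S$, whose kernel contains $A$ with finite index. By Fact \ref{structure}(4), there are an integer $k$ and a finite set $I\subseteq E$ such that
\[
\theta\colon A_1\times\bar S^{2k}\times I\to E,\qquad\theta(a,y,t)=a\,\tilde c(y)\,t
\]
is surjective. For any fixed $z\in E$ and any $l$, the set
\[
\{(a,y)\in A_1\times\bar S^{2l}:a\,\tilde c(y)=z\}
\]
is semialgebraic. Indeed, $y$ must lie in the fiber $c^{-1}(\Ad(z))$. On each of its finitely many components $\tilde c$ is constant by Lemma \ref{constant}, so at most one $a$ occurs there.

The equation $\theta(a,y,t)\theta(a',y',t')=\theta(a'',y'',t'')$ is equivalent to
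\[
a\,(ta't^{-1})\,a''^{-1}\cdot\tilde c(y'')^{-1}\,\tilde c(y)\,\tilde c\bigl(\Ad(t)y'\Ad(t)^{-1}\bigr)=t''(tt')^{-1}.
\]
Each $t$ acts on $A_1$ as an element of $F$, hence semialgebraically. So this condition is semialgebraic by the previous paragraph. Taking $\theta(a',y',t')=1$ shows that equality is semialgebraic too. Elimination of imaginaries in $R$ now gives $E_1$, and the two maps are visibly semialgebraic. The kernel of the second contains $A_1$ with finite index, so $\dim E_1=\dim A_1+\dim\bar S=\dim E$.
\end{proof}

Put $Q=\Rad(L)$, $U=\cU(L)$ and $B=Q/U$. The group $B$ is abelian and divisible. For $n\ge1$, the group
\[
Q_n=\{(x,b)\in Q\times B:xU=b^n\}
\]
projects onto $Q$ with finite kernel, and $L$ acts on it by conjugation.

\begin{lem}\label{radical}
For some $n$ there is an abstract $E$-equivariant homomorphism $\tau\colon Q_n\to G^0$ such that $\Ad(\tau(x,b))=\rho(x)$, and $\tau(v,1)=f(v)$ for $v\in V$.
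\end{lem}

\begin{proof}
The abelian group $\tilde B=\Rad(P)/\cU(P)$ maps onto $B$. The kernel $K$ is definable, so it is the product of a divisible group and a finite group, say of order $m$. Then $m$ kills $\Ext(B,K)$, and so there is a homomorphism $\beta_0\colon B\to\tilde B$ lifting $b\mapsto b^m$. The group $P$ acts on $\tilde B$ and $B$ through the finite group $P/P^0$. The product $\beta$ of the conjugates of $\beta_0$ by all elements of $P/P^0$ is $P$-equivariant, and it lifts $b\mapsto b^n$ for $n=m|P/P^0|$.

By Proposition \ref{graph}, $\cU(P)\to U$ is bijective. Hence the natural map $\Rad(P)\to Q\times_B\tilde B$ is an isomorphism. Therefore $(x,b)\mapsto(x,\beta(b))$ defines a $P$-equivariant homomorphism $Q_n\to\Rad(P)$. Let $\tau$ be its composition with the projection to $G$. The first formula holds by the definition of $P$. The second holds because $(v,1)$ is sent to the element of $\cU(P)$ above $v$.
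\end{proof}

\begin{prop}\label{quotient}
The homomorphism $\Phi\colon Q_n\rtimes E\to G$, $\Phi(q,e)=\tau(q)e$, is surjective. Its kernel contains
\[
\Delta=\{((v,1),f(v)^{-1}):v\in V\}
\]
as a subgroup of finite index.
\end{prop}

\begin{proof}
The subgroup $\tau(Q_n)D$ of $G^0$ contains $A$. Its image under $\Ad$ is $\rho(Q)\bar S$, which is $\Ad(G^0)$ by Proposition \ref{model}(3). So it has finite index in $G^0$, and equals $G^0$. As $F\le E$, the map $\Phi$ is surjective.

Clearly $\Delta\le\ker\Phi$. If $((x,b),e)\in\ker\Phi$, then $\rho(x)$ lies in $\rho(Q)\cap\Ad(E)$, which is finite because its Lie algebra is zero. So on a finite index subgroup of $\ker\Phi$ we have $x\in V\le U$, and hence $b^n=1$. On a further subgroup of finite index $b=1$, and then $e=f(x)^{-1}$.
\end{proof}

We can now prove Theorem \ref{reduct}.

\begin{proof}[Proof of Theorem \ref{reduct}]
The group $L$ is definable in the o-minimal structure $\mathcal R=(R,+,\cdot,\Ad(G))$. By Remark \ref{abstract} and Lemma \ref{U}, so are $Q$, $U$ and $Q_n$. By Lemma \ref{E}, so is $Q_n\rtimes E_1$. In this group $\Delta$ is $\mathcal R$-definable by Lemma \ref{center}, and hence so is $\ker\Phi$, a finite union of cosets of $\Delta$. Thus $G$ is isomorphic to an $\mathcal R$-definable group, of dimension
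\[
\dim Q-\dim V+\dim\bar S+\dim A=\dim\Ad(G)+\dim A=\dim G.
\]
The last statement follows from Fact \ref{pps}.
\end{proof}

\begin{cor}
If $\M$ defines no exponential and no irrational power function, then every definable group is elementarily equivalent to a semialgebraic group of the same dimension.
\end{cor}

\begin{proof}
By Fact \ref{pps}, $\Ad(G)$ is semialgebraic. Apply Theorem \ref{reduct} in an uncountable elementary extension of $\M$.
\end{proof}

\section{Linearity and Levi subgroups}

We first check that non-linear covers of semisimple Lie groups do not become linear when continuity is dropped. The computation in $\SL_2$ follows the method of Steinberg \cite{Steinberg}. Recall that $\al S(\R)$ is connected when $\al S$ is a semisimple algebraic group over $\R$ that is simply connected in the algebraic sense.

\begin{lem}\label{cover}
Let $\al S$ be such a group, and let $\tilde S$ be the universal cover of the Lie group $\al S(\R)$. Every abstract finite-dimensional representation $\sigma$ of $\tilde S$, over any field, is trivial on $\pi_1(\al S(\R))$.
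\end{lem}

\begin{proof}
Suppose first $\al S=\SL_2$. Let $x(t)$ and $y(t)$ be the one-parameter subgroups of $\tilde S$ lifting the upper and lower unitriangular matrices. For $t\neq0$ set
\[
w(t)=x(t)y(-t^{-1})x(t),\qquad h(t)=w(t)w(1)^{-1}.
\]
The element $w(1)$ is the lift of a quarter turn, so $w(1)^4$ generates the fundamental group. Also $h(-1)=w(1)^{-2}$. By continuity, $h(st)=h(s)h(t)$ for $s,t>0$.

Each $x(t)$ is conjugate to its fourth power. So the eigenvalues of $\sigma(x(t))$ are roots of unity of bounded order, and by divisibility $\sigma(x(t))$ is unipotent. The same holds for $y(t)$. In positive characteristic unipotent matrices of a given size have bounded order, so $\sigma$ kills all $x(t)$ and $y(t)$, and we are done. In characteristic zero, $\sigma(x(t))$ and $\sigma(y(t))$ are polynomial in $t\in\Q$. So $\sigma(h(t))$ is a Laurent polynomial in $t\in\Q^*$. It is multiplicative on the positive rationals, hence on $\Q^*$. Thus $\sigma(w(1))^{-4}=\sigma(h(-1))^2=1$.

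In general it is enough to see that $\pi_1(\al S(\R))$ is generated by the images of $\pi_1(\SL_2(\R))$ under Lie homomorphisms. We use the structure theory in \cite[Ch.~VI]{Knapp}. Let $T$ be a maximal torus of a maximal compact subgroup, so that $\pi_1(T)\to\pi_1(\al S(\R))$ is onto. The centralizer of $T$ in $\al S$ is a maximal algebraic torus, and the Cartan involution $\theta$ preserves a system of simple roots for it. The simple coroots are a basis of the cocharacter lattice, and $\pi_1(T)$ is the sublattice fixed by $\theta$. So $\pi_1(T)$ is generated by the sums of the $\theta$-orbits of simple coroots. Each orbit determines a semisimple subgroup over $\R$ containing the corresponding loop. Its real points are $\SU_2$ or $\SL_2(\R)$ for a single root, $\SL_2(\C)$ for two orthogonal roots, and $\SL_3(\R)$ for two adjacent roots. Now $\SU_2$ and $\SL_2(\C)$ are simply connected, and $\pi_1(\SL_2(\R))\to\pi_1(\SL_3(\R))$ is onto.
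\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
$(a)\Rightarrow(b)$. Let $S=[D,D]$ be a Levi subgroup, where $\Lie(D)=\mf z\oplus\mf s$. Condition (a) passes to ultrapowers. Definable linearity of $S$ is preserved in both directions by elementary extensions, by Fact \ref{structure}(4). So we may assume that $R$ is $\aleph_1$-saturated, and hence contains $\R$. There are finitely many real semisimple Lie algebras in each dimension, so by transfer $\mf s$ is defined over $\R$. Let $\al S$ be the corresponding simply connected algebraic group over $\R$.

Both $D$ and $\al S(R)$ are central extensions of $\Aut(\mf s)^0$. Let $J\le D\times\al S(R)$ be the identity component of their fiber product. It projects onto $D$, and Lemma \ref{constant} applies to the central extension $\pi\colon J\to\al S(R)$.

For large $k$, choose a semialgebraic section $y$ of $c\colon\al S(\R)^{2k}\to\al S(\R)$, and a point $g_0$ near which it is continuous. For $g\in\al S(\R)$ near $1$, put
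\[
s(g)=\tilde c(y(gg_0))\,\tilde c(y(g_0))^{-1}.
\]
Then $s(g)s(h)s(gh)^{-1}$ is the value of $\tilde c$ at a real point of $c^{-1}(1)$ that depends continuously on $(g,h)$. By Lemma \ref{constant} it is constant near $(1,1)$, hence equal to $1$. By the monodromy principle, $s$ extends to a homomorphism $\psi\colon\tilde S\to J$ above the covering map. As $\tilde S$ is perfect, the first coordinate of $\psi$ takes values in $S$. By (a) and Lemma \ref{cover}, $\psi$ kills $\pi_1(\al S(\R))$.

So $\pi$ splits over $\al S(\R)$, and $\tilde c=1$ at all real points of $c^{-1}(1)$, for tuples of any length. Every component of $c^{-1}(1)$ has a real point. By Lemma \ref{constant} again, $\pi$ is injective on $[J,J]$. It is therefore an isomorphism $[J,J]\to\al S(R)$, with definable inverse $c(y)\mapsto\tilde c(y)$. Projecting to $D$, we see that $S$ is definably isomorphic to $\al S(R)/Z$ for a finite central subgroup $Z$. This group embeds in $(\al S/Z)(R)$.

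\medskip
$(b)\Rightarrow(a)$. Passing to an elementary extension, it is enough to prove the last statement of the theorem. We use the notation of Section 3, with $S=[D,D]$. The subgroup $AS$ has finite index in $D$, so it equals $D$. Hence the definable group $E_2=(A_1\times S)\rtimes F$ maps abstractly onto $E$, with finite kernel. For $e\in E_2$, write $\bar e\in\al M(R)$ for its image under $\Ad$. The map $e\mapsto\bar e$ is trivial on $A_1$, so it is definable.

By (b), $A_1\times S$ has a faithful definable representation that is algebraic on $A_1$. Inducing it, we get such a representation $\sigma$ of $E_2$. Since $U$ is Zariski closed and normal in $L$, the quotient $L/U$ is the image of $L$ under an algebraic representation of its Zariski closure. So
\[
((x,b),e)\longmapsto\bigl(x\bar e,\ b\cdot\bar eU,\ \sigma(e)\bigr)\in L\times L/U\times\sigma(E_2)
\]
identifies $Q_n\rtimes E_2$ with a definable linear group $\Gamma$.

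By Proposition \ref{quotient}, $G\cong\Gamma/N$, where $N$ is a finite union of cosets of a unipotent algebraic copy of $V$. Thus $N$ is the group of $R$-points of its Zariski closure $\bar N$, which is normal in the Zariski closure $\bar\Gamma$ of $\Gamma$. It follows that $G$ is isomorphic to the image of $\Gamma$ in the linear group $(\bar\Gamma/\bar N)(R)$. This image has dimension $\dim G$, as in the proof of Theorem \ref{reduct}.

If $\g$ is algebraic, then $L$ and $Q_n$ are semialgebraic by Corollary \ref{adjoint}. The group $\Gamma$ is the product of the images of $Q_n$, $A_1$, $S$ and $F$. All four are semialgebraic, the third by Fact \ref{pps}. So $\Gamma$ and its image are semialgebraic.
\end{proof}

\section{Algebraic Lie algebras and elementary equivalence}

An abstract isomorphism between definable groups can involve several field isomorphisms, as well as derivations. We show that it nevertheless preserves algebraicity of the Lie algebra. The first lemma is Chevalley's argument for groups generated by irreducible varieties.

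\begin{lem}\label{curves}
Let $X\le\GL_n(R)$ be definable. There is an algebraic group $\al C\le\GL_n$ with $\al C(R)^0\le X$ such that:
\begin{enumerate}
\item $\al C(R)$ contains every connected semialgebraic subgroup of $X$;
\item if $r$ is a rational map over $R$ from the line to $\GL_n$, with $r(0)=1$ and $r(a)\in X$ for infinitely many $a\in R$, then the image of $r$ lies in $\al C$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an irreducible closed subvariety of $\GL_n$ \emph{good} if it contains $1$ and is the Zariski closure of a semialgebraic subset of $X$. Inverses and closures of products of good varieties are good. So a good variety $\al C$ of maximal dimension contains all the others, and it is a group. The definable subgroup $X\cap\al C(R)$ has full dimension in $\al C(R)$, so it contains $\al C(R)^0$. The closure of a subgroup as in (1) is good. In (2), o-minimality gives an interval mapped by $r$ into $X$, so the closure of the image of $r$ is good.
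\end{proof}

\begin{prop}\label{invariant}
Let $G$ be a definable group that is abstractly isomorphic to a semialgebraic group $H$ over a real closed field $R'$. Then $\Ad(G)$ is semialgebraic.
\end{prop}

\begin{proof}
Let $\varphi\colon H\to G$ be an isomorphism. By Remark \ref{abstract} we may assume that both groups are definably connected, and $\varphi$ maps $\Rad(H)$ onto $\Rad(G)$ and $\cU(H)$ onto $\cU(G)$. It preserves centers, so it induces an isomorphism $\bar\varphi\colon\Ad(H)\to\Ad(G)$.

By the Mal'cev correspondence, the sum in a nilpotent Lie algebra over $\Q$ can be recovered from the Campbell--Hausdorff group. So, by Corollary \ref{log}, $\varphi$ identifies $\Lie(\cU(H))$ and $\Lie(\cU(G))$ with a single $\Q$-vector space $\mf n$, on which $t\in\Ad(H)$ and $\bar\varphi(t)$ act in the same way. The space $\mf n$ carries an $R'$-linear and an $R$-linear structure, and $t$ respects both. Note that $\Rad(G)$ acts trivially on $\g/\mf n$, and similarly for $H$.

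Let $\al C$ be given by Lemma \ref{curves} for $X=\Ad(G)$. It suffices to show that $\Ad(G)\le\al C(R)$. We have $\Ad(G)=\Ad(\Rad(G))\bar S$ with $\bar S$ as in Definition \ref{levi}, and $\bar S\le\al C(R)$. So we must show that $\bar\varphi(t)\in\al C(R)$ for $t\in\Ad(\Rad(H))$. This group is a connected solvable semialgebraic linear group. It is therefore generated by unipotent elements and by the images of algebraic homomorphisms $\mu$ defined on
\[
\Omega=R'^{>0}\qquad\text{or}\qquad\Omega=\{z\in R'(i):|z|=1\}.
\]

If $t$ is unipotent, then $\bar\varphi(t)$ is unipotent on $\mf n$ and trivial on $\g/\mf n$, so it is unipotent. The polynomial curve $\exp(a\log\bar\varphi(t))$ lies in $\Ad(G)$ for $a\in\Z$. Hence $\bar\varphi(t)\in\al C(R)$.

Now fix $\mu$. Write $\mf n=\bigoplus_m\mf n_m$, where $\mu(z)$ acts on $\mf n_m$ as the scalar $z^m$. In the first case $m\in\Z$. In the second case $m\ge0$, and $\mf n_m$ is a vector space over $R'(i)$ for $m>0$. Let $z_0=2$ or $z_0=(3+4i)/5$, respectively. The numbers $z_0^m$ have pairwise distinct minimal polynomials over $\Q$. So the projections onto the $\mf n_m$ are rational polynomials in $\mu(z_0)$, and each $\mf n_m$ is an $R$-subspace. If $m\ne0$, every $z\in\Omega$ is an $m$th power in $\Omega$. Hence \emph{multiplication by $z$ on $\mf n_m$ is $R$-linear}.

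Let $\g_0$ be the fixed space of $\bar\varphi\mu(\Omega)$ in $\g$. We claim that
\begin{equation}\label{weights}
\g=\g_0\oplus\bigoplus_{m\ne0}\mf n_m.
\end{equation}
Let $K$ be the centralizer in $H$ of the pre-image of $\mu(\Omega)$. The group $\mu(\Omega)$ acts semisimply on $\Lie(H)$ and trivially modulo $\mf n$. So $\Lie(H)=\Lie(K)+\mf n$ by Fact \ref{lie}(3), and $H=K\,\cU(H)$. Therefore $G=\varphi(K)\,\cU(G)$. The group $\varphi(K)$ is a centralizer too, so it is definable, with Lie algebra $\g_0$. Hence $\g=\g_0+\mf n$. As $\g_0\cap\mf n=\mf n_0$, the claim follows.

Fix $z\in\Omega$ with $z\neq-1$. For $a\in\Q\cap[0,1]$ set
\[
z_a=\frac{1+az}{1+az^{-1}}\in\Omega .
\]
This equals $1$ for $a=0$ and $z$ for $a=1$. Let $Z_m$ be the $R$-linear operator of multiplication by $z$ on $\mf n_m$, for $m\neq0$. Then $\bar\varphi\mu(z_a)$ is the identity on $\g_0$, and on $\mf n_m$ it is
\[
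(1+aZ_m)^m(1+aZ_m^{-1})^{-m}.
\]
By \eqref{weights}, these formulas define a rational map $r$ over $R$ from the line to $\GL(\g)$. It satisfies $r(0)=1$, and $r(a)\in\Ad(G)$ for all $a\in\Q\cap[0,1]$. By Lemma \ref{curves}, $\bar\varphi\mu(z)=r(1)\in\al C(R)$. The elements $z\neq-1$ generate $\Omega$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Ad(G)$ is semialgebraic in $\M$ if and only if it is so in an elementary extension. By Corollary \ref{adjoint}, the same holds for algebraicity of $\g$.

\medskip
$(b)\Rightarrow(a)$. If $R$ is uncountable, then (1) follows from Corollary \ref{adjoint} and Theorem \ref{reduct}, and (2) follows from Theorem \ref{linear}. In both cases we get a group over $R$, isomorphic to $G$ and of the same dimension. In general, pass first to an uncountable elementary extension of $\M$.

\medskip
$(a)\Rightarrow(b)$. In both cases $G\equiv H$ with $H$ semialgebraic. By the Keisler--Shelah theorem, $G$ and $H$ have isomorphic ultrapowers. Proposition \ref{invariant}, applied in the ultrapower of $\M$, shows that $\g$ is algebraic. In case (2), $G$ embeds in an ultrapower of the linear group $H$. So its Levi subgroups are definably linear by Theorem \ref{linear}.
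\end{proof}

The last question of \cite{Con} asks whether a definably connected group has the theory of an algebraic group as soon as $\cN(G)$ is nilpotent and its Levi subgroups are definable.

\begin{cor}\label{question}
Let $G$ be definably connected with $\cN(G)$ nilpotent. Then $G$ is elementarily equivalent to a semialgebraic group of the same dimension. It is elementarily equivalent to the identity component of a linear algebraic group over a real closed field if and only if its Levi subgroups are definably linear.
\end{cor}

\begin{proof}
The Lie algebra of $\cN(G)$ is a nilpotent ideal, so $\Ad(\cN(G))$ is unipotent and Zariski closed. The quotient $\Ad(\Rad(G))/\Ad(\cN(G))$ is therefore linear, through an algebraic representation. It is definably compact, so it is semialgebraic by Fact \ref{pps}. Hence $\Ad(\Rad(G))$ and $\Ad(G)=\Ad(\Rad(G))\bar S$ are semialgebraic, and Theorem \ref{main} applies. The group obtained is isomorphic to an elementary extension of $G$, so it is connected by Remark \ref{abstract}.
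\end{proof}

\begin{rem}\label{meta}
Definability of the Levi subgroups is not enough. The connected double cover of $\SL_2(\R)$ is semialgebraic \cite[\S8]{HPP} and semisimple. By Lemma \ref{cover} it is not elementarily equivalent to any linear group. In the other direction, nilpotency of $\cN(G)$ is not necessary. The group $G=\C\rtimes\C^*$ is a connected real algebraic group, and $\cN(G)=\C\rtimes\R^{>0}$.
\end{rem}

Our proofs use the Lie algebra of $G$, and so the ambient field. In an arbitrary o-minimal structure, a definably connected group is, modulo its center, a product of linear groups over finitely many definable real closed fields \cite{Frecon}. This suggests the following.

\begin{que}
Is every group definable in an o-minimal structure elementarily equivalent to a group interpretable in a finite disjoint union of o-minimal fields, each expanded only by power functions or an exponential?
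\end{que}

\begin{thebibliography}{99}

\bibitem{BJO} E. Baro, E. Jaligot and M. Otero, \emph{Commutators in groups definable in o-minimal structures}, Proc. Amer. Math. Soc. 140 (2012), 3629--3643.

\bibitem{BPP} A. Berarducci, Y. Peterzil and A. Pillay, \emph{Group covers, o-minimality, and categoricity}, Confluentes Math. 2 (2010), 473--496.

\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Cmax} A. Conversano, \emph{Maximal compact subgroups in the o-minimal setting}, J. Math. Log. 13 (2013), 1350004.

\bibitem{Con} A. Conversano, \emph{Nilpotent groups, o-minimal Euler characteristic, and linear algebraic groups}, arXiv:1904.09738.

\bibitem{JC} A. Conversano, \emph{A Jordan--Chevalley decomposition beyond algebraic groups}, arXiv:2203.02637.

\bibitem{CP} A. Conversano and A. Pillay, \emph{On Levi subgroups and the Levi decomposition for groups definable in o-minimal structures}, Fund. Math. 222 (2013), 49--62.

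\bibitem{EO} M. Edmundo and M. Otero, \emph{Definably compact abelian groups}, J. Math. Log. 4 (2004), 163--180.

\bibitem{Frecon} O. Fr\'econ, \emph{Linearity of groups definable in o-minimal structures}, Selecta Math. 23 (2017), 1563--1598.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011), 71--106.

\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Mostow} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem{PPSI} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. 352 (2000), 4397--4419.

\bibitem{PPSIII} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Linear groups definable in o-minimal structures}, J. Algebra 247 (2002), 1--23.

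\bibitem{Steinberg} R. Steinberg, \emph{Some consequences of the elementary relations in $\SL_n$}, Contemp. Math. 45 (1985), 335--350.

\bibitem{Str} A. Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups}, J. Pure Appl. Algebra 96 (1994), 173--201.

\end{thebibliography}

\end{document}
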